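\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\calC}{\mathcal C}

\title{Painlev\'e's problem for Hardy spaces: linear sets and uniformly disconnected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $0<p<\infty$, we determine which compact subsets of a line, and which uniformly disconnected compact subsets of the plane, are removable for the Hardy space $H^p$. Such a set fails to be removable exactly when its regular points carry a positive measure whose maximal function and Menger curvature lie in $L^p$ of harmonic measure. For $p<1$ we obtain removable sets of dimension $p$, which closes a gap left by Bj\"orn. The main tool is a Frostman lemma for holomorphic functions that need not be locally integrable.
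\end{abstract}

\maketitle

\section{Introduction}
Let $E\subset\C$ be a compact set whose complement $D=\C_\infty\setminus E$ is connected. For $0<p<\infty$, the Hardy space $H^p(D)$ consists of the holomorphic functions $f$ on $D$ for which $|f|^p$ has a harmonic majorant, and $E$ is \emph{removable for $H^p$} if all of them are constant. Painlev\'e's problem for $H^p$ asks for a description of the removable sets. We solve it for \emph{linear} sets, meaning subsets of a line, and for \emph{uniformly disconnected} sets. The latter are defined by the existence of $\eta\in(0,1)$ such that, for all $\xi\in E$ and $r>0$, some $F\subset E\cap B(\xi,r)$ contains $\xi$ and satisfies $\dist(F,E\setminus F)\ge\eta r$.

Polar sets are removable \cite{Parreau}, so from now on $E$ has positive logarithmic capacity. Let $\om$ be harmonic measure in $D$ from $\infty$, and let
$$
        g(z)=\int\log|z-\xi|\,d\om(\xi)-\log\operatorname{cap}E,\qquad z\in\C,
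$$
be the Green function. A point $a\in E$ is \emph{regular} if $g(a)=0$. The other points of $E$ form a polar set. All measures below are finite and positive. For a measure $\mu$ on $E$, put
\begin{align*}
        \calC\mu(z)&=\int\frac{d\mu(a)}{z-a},
        &
        c_\mu(z)^2&=\iint c(z,a,b)^2\,d\mu(a)\,d\mu(b),\\
        M\mu(z)&=\sup_{r>0}\frac{\mu(B(z,r))}{r},
        &
        S\mu(z)^2&=\int_0^\infty\Big(\frac{\mu(B(z,r))}{r}\Big)^2\frac{dr}{r}.
\end{align*}
Here the Menger curvature $c(z,a,b)$ is the reciprocal of the radius of the circle through $z,a,b$. It is zero if the points are collinear or not distinct.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$, and let $E$ be linear or uniformly disconnected. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $E$ is not removable for $H^p$.
\item $\calC\mu\in H^p(D)$ for some nonzero measure $\mu$ on $E$.
\item $M\mu+c_\mu\in L^p(\om)$ for some nonzero measure $\mu$ carried by the regular points of $E$.
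\end{enumerate}
In \textup{(iii)}, one may replace $M\mu+c_\mu$ by $M\mu$ if $E$ is linear, and by $S\mu$ if $E$ is uniformly disconnected. The implications \textup{(iii)}$\Rightarrow$\textup{(ii)}$\Rightarrow$\textup{(i)} hold with no geometric assumption on $E$.
\end{theorem}

The study of these sets goes back to Parreau \cite{Parreau} and Rudin \cite{Rudin}, and was pursued by Heins \cite{Heins}, Hejhal \cite{Hejhal} and Hasumi \cite{Hasumi}, who proved that different exponents give different classes. For $p\ge1$, a linear set is removable if and only if it has length zero \cite{Heins,Hejhal}. Extensions to subsets of curves are in \cite{Oksendal,Bjorn1}. For $p<1$, Bj\"orn showed that removable sets have Hausdorff dimension at most $p$, and found removable linear Cantor sets of dimension greater than $0.4p$; see \cite{Bjorn2}. To our knowledge, there was no characterization for linear sets when $p<1$, or for uniformly disconnected sets for any finite $p$. For bounded functions the problem was solved by Tolsa \cite{Tolsa}, whose criterion is the existence of a nonzero measure with $M\mu+c_\mu$ bounded. Curvature entered the subject through Melnikov \cite{Melnikov}, and the potential $M\mu+c_\mu$ is due to Verdera \cite{Verdera}.

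The criterion can be evaluated in concrete cases. First, the upper bound of Bj\"orn is attained.

\begin{corollary}\label{cor:linear}
Let $0<p<1$. A linear set $E$ is removable for $H^p$ if and only if
$$
        \int|\xi-a|^{-p}\,d\om(\xi)=\infty
$$
for every regular point $a\in E$. There is a linear set of Hausdorff dimension $p$ which is removable for $H^p$.
\end{corollary}

\begin{corollary}\label{cor:julia}
Let $P$ be a polynomial of degree $m\ge2$ all of whose critical points escape to $\infty$, let $E$ be its Julia set, and let $\mathcal P(t)$ be the topological pressure of $-t\log|P'|$ on $E$. If $1<p<\infty$ and $p'=p/(p-1)$, then $E$ is removable for $H^p$ if and only if $\mathcal P(p')\le(1-p')\log m$.
\end{corollary}

To prove Theorem \ref{thm:main}, we have to produce a measure from a function. The usual covering argument \cite{HarveyPolking} pairs $\bar\partial f$ with a partition of unity, but a function in $H^p(D)$ need not be integrable near $E$. We get around this with an estimate that improves itself.

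Write $d(z)=\dist(z,E)$. We call $E$ \emph{porous} if there is $\kappa\in(0,1)$ such that every closed disc of radius $s$ contains a point $z$ with $d(z)\ge\kappa s$. Linear sets and uniformly disconnected sets are porous. A \emph{gauge} is a function $h(x,r)=r^{3/2}L(x,r)$ on $\C\times(0,\infty)$, where $L\ge1$ and, for some constant $C$,
$$
        L(x',r')\le CL(x,r)\qquad\text{whenever }|x-x'|\le r\text{ and }r'\ge r/2.
$$
Two points $y,y'\in\C\setminus E$ form a \emph{$K$-pair} if $|y-y'|\le K\min\{d(y),d(y')\}$.

\begin{theorem}\label{thm:frostman}
Let $E$ be porous, let $h$ be a gauge, and let $f$ be holomorphic and nonconstant on $D$. Suppose that for every $K$ there is $C_K$ such that all $K$-pairs satisfy
\begin{equation}\label{eq:control}
        d(y)\,|f(y)-f(y')|\le C_K\,h(y,d(y)).
\end{equation}
Then there is a nonzero measure $\mu$ on $E$ with $\mu(B(x,r))\le h(x,r)$ for all $x$ and $r$.
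\end{theorem}

\subsection*{Remark}
We do not characterize removability for arbitrary compact sets. Theorem \ref{thm:main} is false in that generality: Section \ref{sec:example} gives a set which satisfies (i) for every $p<\infty$ and fails (ii) for every $p\ge1$.

\section{Proof of Theorem \ref{thm:frostman}}\label{sec:frostman}
Dyadic squares are half-open. If $Q$ has centre $x$ and side $\ell(Q)$, we write $h(Q)=h(x,\ell(Q))$, and $\lambda Q$ is the closed concentric square of side $\lambda\ell(Q)$. Iterating the definition of a gauge gives, for each $\lambda\ge1$,
\begin{equation}\label{eq:gauge}
        h(x',r')\le C_\lambda(r'/r)^{3/2}h(x,r)
        \qquad\text{if } r+|x-x'|\le\lambda r'.
\end{equation}

\subsection{An estimate by dyadic content}
Let $n\ge1$. For a dyadic square $Q$ of side at least $2^{-n}$, let $H_n(Q)$ be the minimum of $\sum h(P)$ over all covers of $E\cap Q$ by dyadic squares $P\subset Q$ of side at least $2^{-n}$. Fix $K=5/\kappa$ and $K_1=23(K+1)$. For $y\in\C\setminus E$, define
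$$
        \Phi_n(y)=\sum_Q\frac{H_n(Q)}{\ell(Q)^2},
$$
where $Q$ runs over the dyadic squares which meet $E$ and satisfy $\ell(Q)\ge2^{-n}$ and $\dist(y,Q)\le K_1\ell(Q)$. There are boundedly many such squares of each size, and all of them have $\ell(Q)\ge c\,d(y)$. In this section, the constants $C$, $c$ and $C_\eps$ do not depend on $n$.

\begin{lemma}\label{lem:bootstrap}
Every $K$-pair with $\min\{d(y),d(y')\}\ge\kappa2^{-n-1}$ satisfies
$$
        |f(y)-f(y')|\le C\,d(y)\Phi_n(y).
$$
\end{lemma}

\begin{proof}
Fix $n$, and let $A$ be the best constant in this inequality. It is finite. Indeed, on the pairs in question the left side is $O(1/d(y))$, while $d(y)^2\Phi_n(y)$ is bounded below because $H_n(Q)\ge2^{-3n/2}$ whenever $Q$ meets $E$. It is therefore enough to prove that
\begin{equation}\label{eq:absorb}
        A\le C_\eps+C\sqrt\eps\,A,\qquad0<\eps<1.
\end{equation}

Take a pair as in the statement and put $\delta=\min\{d(y),d(y')\}$. If $\delta<23\cdot2^{-n}$, then the square $Q$ of side $2^{-n}$ containing a point of $E$ nearest to $y$ occurs in $\Phi_n(y)$, and $H_n(Q)=h(Q)$. In this case \eqref{eq:control} and \eqref{eq:gauge} give the inequality of the lemma directly. Assume now that $\delta\ge23\cdot2^{-n}$.

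Let $\rho(z)=\dist(z,\{y,y'\})$, and split $\C\setminus\{y,y'\}$ into the maximal dyadic squares $T$ on which $\rho\ge10\ell(T)$. By maximality, $\rho\le23\ell(T)$ on $T$. Finitely many of these squares meet $E$. Each of those has side at least $\delta/23$, and so occurs in $\Phi_n(y)$. In each of them choose a cover realizing $H_n(T)$, and list all the squares so obtained as $Q_1,Q_2,\dots$ in order of nonincreasing side. They are disjoint, they meet $E$, and they cover $E$. Let $x_j$ and $\ell_j$ be the centre and side of $Q_j$, and put
$$
        h_j=h(Q_j),\qquad\sigma_j=\sum_{Q_i\subset5Q_j}h_i\,\delta_{x_i}.
$$

If $Q_j\subset T$, then $\rho\ge7\ell(T)\ge7\ell_j$ on $5Q_j$. Hence each of the $400$ dyadic squares $P\subset5Q_j$ of side $\ell_j/4$ lies in a single square of our decomposition, and minimality of the covers gives $\sum_{Q_i\subset P}h_i\le h(P)$. The number of larger $Q_i$ inside $5Q_j$ is bounded. Thus
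\begin{equation}\label{eq:mass}
        \sigma_j(\C)\le Ch_j.
\end{equation}

We use a partition of unity of the type introduced in \cite{HarveyPolking}. Take $C/\ell_j$-Lipschitz functions $\psi_j:\C\to[0,1]$, equal to $1$ on $2Q_j$ and to $0$ off $3Q_j$, and set
$$
        \phi_j=\max_{i\le j}\psi_i-\max_{i<j}\psi_i,
$$
an empty maximum being zero. Then $\phi_j$ is $C/\ell_j$-Lipschitz, and it vanishes off $3Q_j$ and on $2Q_i$ for $i<j$. By porosity, choose $w_j$ with $|w_j-x_j|\le\ell_j$ and $d(w_j)\ge\kappa\ell_j$. If $z$ belongs to some $2Q_i$, take the least such $i$ and put $z^*=w_i$ and $t(z)=\ell_i$. Otherwise put $z^*=z$ and $t(z)=d(z)$. We claim that
\begin{equation}\label{eq:claim}
        \int_{\{\phi_j\ne0\}}|f(z^*)-f(w_j)|\,d^2z
        \le(C_\eps+C\sqrt\eps\,A)\,\ell_jh_j,
\end{equation}
where $d^2z$ is area measure.

Let $\phi_j(z)\ne0$ and $t=t(z)$. In both cases of the definition,
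$$
        2^{-n-1}\le t\le3\ell_j,\qquad
        |z^*-z|\le3t,\qquad d(z)\le3t,\qquad d(z^*)\ge\kappa t.
$$
Moreover, since $\ell_i>2\dist(z,Q_i)$ forces $z\in2Q_i$, we have
\begin{equation}\label{eq:sizes}
        \ell_i\le\max\{t,\,2\dist(z,Q_i)\}\qquad\text{for all }i.
\end{equation}
Put $s_k=2^kt$ and $y_0=z^*$. For $k\ge1$, choose $y_k$ with $|y_k-z|\le s_k$ and $d(y_k)\ge\kappa s_k$. Let $k_0\ge0$ be the first index with $s_{k_0}\ge\eps\ell_j$. Then $w_j,y_{k_0}$ form a $C/\eps$-pair. Also $y_k,y_{k+1}$ form a $K$-pair to which the definition of $A$ applies, and $d(y_k)\le6s_k$. Consequently
\begin{equation}\label{eq:telescope}
        |f(z^*)-f(w_j)|\le C_\eps\frac{h_j}{\ell_j}+6A\sum_{k<k_0}s_k\Phi_n(y_k).
\end{equation}

Let $Q$ occur in $\Phi_n(y_k)$. Then $s_k+\dist(z,Q)\le C\ell(Q)$. Either $E\cap Q$ is covered by the $Q_i$ contained in $Q$, or $Q$ lies in one $Q_i$, whose side is at most $C\ell(Q)$ by \eqref{eq:sizes}. In either case, the $Q_i$ which meet $Q$ lie in $B(z,C_1\ell(Q))$ for a constant $C_1$, and
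$$
        H_n(Q)\le C\sum_{Q_i\cap Q\ne\emptyset}h_i.
$$
If $C_1\ell(Q)\le\ell_j$, this disc is contained in $5Q_j$, so $H_n(Q)\le C\sigma_j(B(z,C_1\ell(Q)))$. For larger $Q$ we use instead $H_n(Q)\le h(Q)\le C(\ell(Q)/\ell_j)^{3/2}h_j$. Summing over $Q$ gives
$$
        \Phi_n(y_k)\le C\frac{h_j}{\ell_j^2}+C\int\frac{d\sigma_j(\zeta)}{(s_k+|z-\zeta|)^2}.
$$
Since $s/(s+u)^2\le s^{1/2}u^{-3/2}$ and $s_k<\eps\ell_j$ for $k<k_0$, it follows that
$$
        \sum_{k<k_0}s_k\Phi_n(y_k)
        \le C\eps\frac{h_j}{\ell_j}
        +C\sqrt{\eps\ell_j}\int\frac{d\sigma_j(\zeta)}{|z-\zeta|^{3/2}}.
$$
The integral of $|z-\zeta|^{-3/2}$ over $z\in3Q_j$ is at most $C\ell_j^{1/2}$. Thus \eqref{eq:claim} follows from \eqref{eq:mass} and \eqref{eq:telescope}.

The function $(1-\sum_j\phi_j)f$ vanishes on $\bigcup_j2Q_j$, which is a neighbourhood of $E$. It is Lipschitz, and it agrees with $f$ near $y$, $y'$ and $\infty$. Its $\bar\partial$-derivative equals $-f(z^*)\sum_j\bar\partial\phi_j(z)$ almost everywhere. The kernel $\Gamma(z)=(y-z)^{-1}-(y'-z)^{-1}$ is holomorphic near $3Q_j$, so $\int\Gamma\,\bar\partial\phi_j\,d^2z=0$. The Cauchy--Pompeiu formula therefore gives
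$$
        f(y)-f(y')=-\frac1\pi\sum_j\int\Gamma(z)\bigl(f(z^*)-f(w_j)\bigr)\bar\partial\phi_j(z)\,d^2z.
$$
If $Q_j\subset T$, then $|\Gamma|\le Cd(y)/\ell(T)^2$ on $3Q_j$. Also $\bar\partial\phi_j=0$ almost everywhere on $\{\phi_j=0\}$. By \eqref{eq:claim},
$$
        |f(y)-f(y')|\le(C_\eps+C\sqrt\eps\,A)\,d(y)\sum_{T\cap E\ne\emptyset}\frac{H_n(T)}{\ell(T)^2}.
$$
The last sum is at most $\Phi_n(y)$, which proves \eqref{eq:absorb}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frostman}}
Fix a $K$-pair with $f(y)\ne f(y')$. By Lemma \ref{lem:bootstrap}, $\Phi_n(y)$ is bounded below for large $n$. For such $n$, the squares occurring in $\Phi_n(y)$ no longer depend on $n$. The terms are nonincreasing in $n$, and by \eqref{eq:gauge} they are dominated by a multiple of the summable family $\ell(Q)^{-1/2}$. Hence $\inf_nH_n(Q_0)>0$ for some square $Q_0$.

The rest is Frostman's construction. If $\ell(P)>2^{-n}$, then $H_n(P)$ is the smaller of $h(P)$ and the sum of $H_n$ over the four children of $P$. Give $Q_0$ the mass $H_n(Q_0)$, and repeatedly divide the mass of each square among its children in proportion to $H_n$. On reaching a square $P$ of side $2^{-n}$, place its mass at a point of $E\cap P$. The resulting measure $\mu_n$ satisfies $\mu_n(P)\le H_n(P)\le h(P)$ for all dyadic $P\subset Q_0$ of side at least $2^{-n}$.

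A weak limit point $\mu$ of $(\mu_n)$ is a nonzero measure on $E$. By \eqref{eq:gauge}, $\mu(B(x,r))\le Ch(x,r)$ for $r\le\ell(Q_0)$, and the same holds for larger $r$ since $h\ge r^{3/2}$. Dividing $\mu$ by $C$ completes the proof.

\section{Proof of the removability criterion}

Let $Z_t$ be Brownian motion on the Riemann sphere, stopped at the time $\tau$ when it reaches $E$. We write $\PP_z$ and $\EE_z$ when it starts from $z$, and omit the subscript when $z=\infty$. Thus $\om$ is the law of $Z_\tau$ under $\PP$. Up to a time change, which will play no role, $Z$ is planar Brownian motion. Let $\tau_n$ be the exit times from an exhaustion of $D$ by relatively compact subdomains.

For $f$ holomorphic on $D$, put $f^*=\sup_{t<\tau}|f(Z_t)|$. Let $\langle f\rangle_t$ be the quadratic variation of $f(Z_t)$, normalized so that $|f(Z_t)|^2-\langle f\rangle_t$ is a local martingale. Doob's inequality for $|f(Z_t)|^{p/2}$ and the Burkholder--Davis--Gundy inequalities give the well-known equivalences
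\begin{equation}\label{eq:BDG}
        f\in H^p(D)
        \iff\EE(f^*)^p<\infty
        \iff\EE\langle f\rangle_\tau^{p/2}<\infty;
\end{equation}
see \cite{Burkholder} and \cite[Chapter IV]{RevuzYor}.

\subsection{From measures to functions}
In this subsection we make no geometric assumption on $E$. For $a\in E$, the function $\max\{\log|z-a|,-n\}-g(z)$ is bounded and subharmonic on $D$. Applying the submean inequality and letting $n\to\infty$, we find that the harmonic function
$$
        z\mapsto\EE_z\log|Z_\tau-a|-\log|z-a|+g(z)
$$
is nonnegative on $D$. Its value at $\infty$ is $g(a)$, so it vanishes identically when $a$ is regular. Jensen's inequality then yields
\begin{equation}\label{eq:jensen}
        |z-a|^{-q}\le\EE_z|Z_\tau-a|^{-q},\qquad q>0,\ a\text{ regular}.
\end{equation}
We also need two bounds for a measure $\nu$, both obtained by integrating the distribution function:
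\begin{equation}\label{eq:kolmogorov}
        \int\frac{d\nu(a)}{|z-a|^q}\le\frac{\nu(\C)^{1-q}M\nu(z)^q}{1-q}\quad(0<q<1),
        \qquad
        \int_{|z-a|\ge r}\frac{d\nu(a)}{|z-a|^2}\le\frac{2M\nu(z)}r.
\end{equation}

\begin{lemma}\label{lem:maximum}
Let $\mu$ be a nonzero measure carried by the regular points of $E$, and put $U=M\mu+c_\mu$. If $0<q\le1/2$ and $U\in L^q(\om)$, then
$$
        U(z)^q\le C\,\EE_zU(Z_\tau)^q,\qquad z\in\C\setminus E.
$$
\end{lemma}

\begin{proof}
Let $v(z)=\EE_zU(Z_\tau)^q$, a positive harmonic function on $D$. Integrate \eqref{eq:jensen} against $\nu=\mu|_{B(z,r)}$ and use \eqref{eq:kolmogorov}. This gives $\nu(\C)r^{-q}\le2\nu(\C)^{1-q}v(z)$, and so $(M\mu)^q\le2v$ off $E$.

Now fix $z$, define $\Lambda$ by $\Lambda^q=16v(z)$, and let $T$ be the first time at which $v(Z_t)\ge8v(z)$. Then $M\mu(Z_t)\le\Lambda$ when $t\le T$ and $t<\tau$. Furthermore,
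$$
        \PP_z(T<\tau)\le\frac18,\qquad\PP_z\bigl(U(Z_\tau)>\Lambda\bigr)\le\frac1{16}.
$$
Let $R\in(0,\infty)$ be the distance from $z$ to $\{\xi\in E:U(\xi)\le\Lambda\}$. With probability at least $3/4$, the path leaves $B(z,R/2)$ before both $T$ and $\tau$.

Put
$$
        I(r)=\int_{|a-z|<r}\frac{d\mu(a)}{|a-z|},
        \qquad
        \Psi(y)=\int\log^+\frac{2|a-z|}{|a-y|}\,\frac{d\mu(a)}{|a-z|}.
$$
The function $\Psi$ is continuous and subharmonic on $\C\setminus E$. Suppose that $|y-z|=s$ and $M\mu(y)\le\Lambda$. The points $a$ with $|a-z|\le s/3$ contribute nothing to $\Psi(y)$. Those with $s/3<|a-z|<2s$ contribute at most
$$
        \frac3s\int\log^+\frac{4s}{|a-y|}\,d\mu(a)\le12\Lambda.
$$
For the remaining points, the logarithm is at most $\log2+2s/|a-z|$. By \eqref{eq:kolmogorov},
$$
        \Psi(y)\le\Psi(z)-I(2s)\log2+14\Lambda.
$$
Stop the submartingale $\Psi(Z_t)$ at the earliest of $T$, $\tau_n$ and the exit time from $B(z,R/2)$. Letting $n\to\infty$, we obtain $\frac34I(R)\log2\le14\Lambda$. Hence $I(4R)\le I(R)+4\Lambda\le C\Lambda$.

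It remains to bound $c_\mu(z)$. Since $c(z,a,b)\le2/\max\{|z-a|,|z-b|\}$, the pairs $(a,b)$ with at least one point in $B(z,4R)$ contribute at most $C\Lambda I(4R)\le C\Lambda^2$ to $c_\mu(z)^2$, again by \eqref{eq:kolmogorov}. For the other pairs, choose $\xi\in E$ with $U(\xi)\le\Lambda$ and $|\xi-z|\le2R$. If $L_{ab}$ is the line through $a\ne b$, then
$$
        c(y,a,b)=\frac{2\dist(y,L_{ab})}{|y-a||y-b|},
$$
and the gradient of this expression in $y$ is at most $6/(|y-a||y-b|)$ in length. Thus
$$
        c(z,a,b)\le c(\xi,a,b)+\frac{CR}{|z-a||z-b|},\qquad a,b\notin B(z,4R).
$$
By Minkowski's inequality and \eqref{eq:kolmogorov}, these pairs also contribute at most $C\Lambda^2$. Therefore $U(z)\le C\Lambda$.
\end{proof}

\begin{lemma}\label{lem:sufficient}
For every $E$, condition \textup{(iii)} of Theorem \ref{thm:main} implies condition \textup{(ii)}.
\end{lemma}

\begin{proof}
Let $\mu$ be as in (iii). If $\mu$ has an atom at $a$, then $a$ is regular and $|\xi-a|^{-1}\le M\mu(\xi)/\mu(\{a\})$. So \eqref{eq:jensen} with $q=p$ provides a harmonic majorant for $|\calC\delta_a|^p$, and we are done.

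Suppose that $\mu$ has no atoms, and let $f=\calC\mu$. Melnikov's identity \cite{Melnikov} states that, for distinct points,
$$
        c(z,a,b)^2=2\operatorname{Re}\bigg(
        \frac1{(z-a)\overline{(z-b)}}+\frac1{(a-z)\overline{(a-b)}}+\frac1{(b-z)\overline{(b-a)}}\bigg).
$$
The last two terms contribute a harmonic function of $z$. By the identity itself, this function is bounded in modulus by $6/d(z)^2$ when $a,b\in E$. Integrating in $a$ and $b$, we see that $c_\mu^2-2|f|^2$ is harmonic on $D$ and vanishes at $\infty$. Thus, if $Y_t=c_\mu(Z_t)^2$ and $V_t=2\langle f\rangle_t$, then $Y-V$ is a local martingale. Put $Y^*=\sup_{t<\tau}Y_t$. Lemma \ref{lem:maximum} with $q=\frac12\min\{p,1\}$, followed by Doob's inequality in $L^{p/q}$, gives
$$
        \EE(Y^*)^{p/2}\le C\int U^p\,d\om<\infty.
$$

We pass from $Y$ to $V$ by the usual good-$\lambda$ argument. Let $T_1$ be the first time at which $V_t\ge\lambda$, and let $T_2$ be the earlier of $\tau_n$ and the first time at which $Y_t\ge\delta\lambda$. Since $Y\ge0$,
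$$
        \EE(V_{T_2}-V_{T_1\wedge T_2})=\EE(Y_{T_2}-Y_{T_1\wedge T_2})\le\delta\lambda\,\PP(T_1<T_2).
$$
Hence $\PP(V_{\tau_n}\ge2\lambda,\ Y^*<\delta\lambda)\le\delta\,\PP(V_{\tau_n}\ge\lambda)$. All moments of $V_{\tau_n}$ are finite, because $f(Z_t)$ is bounded up to time $\tau_n$. Taking $\delta=2^{-1-p/2}$ and integrating in $\lambda$, we get $\EE V_{\tau_n}^{p/2}\le C\,\EE(Y^*)^{p/2}$ uniformly in $n$. By \eqref{eq:BDG}, $f\in H^p(D)$.
\end{proof}

\subsection{Hitting estimates}
For the rest of this section, either $E\subset\R$ or $E$ is uniformly disconnected. For $z\in\C\setminus E$ and $y\in\C$, put
$$
        W_z=\overline B(z,d(z)/4),\qquad\lambda_z(y)=\frac{d(z)}{d(z)+|y-z|}.
$$
Let $W_z^*=W_z\cup W_{\bar z}$ in the linear case and $W_z^*=W_z$ in the other case, and let $s_z(y)=\PP_y(Z\text{ hits }W_z^*)$.

A \emph{chain} is a sequence of discs $B(w,d(w)/20)$, each meeting the next. MacManus \cite{MacManus} proved that the complement of a uniformly disconnected compact set is a uniform domain. In that case, therefore, any $y,z\in\C\setminus E$ are joined by a chain of at most
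\begin{equation}\label{eq:chain}
        C\log\Big(2+\frac{|y-z|}{\min\{d(y),d(z)\}}\Big)
\end{equation}
discs.

\begin{lemma}\label{lem:harnack}
There is $N_0$ such that $\lambda_z(y)^{N_0}g(y)\le Cg(z)s_z(y)$ for all $y,z\in\C\setminus E$.
\end{lemma}

\begin{proof}
On each disc $B(w,d(w)/10)$, the function $s_z$ is either harmonic or bounded below by an absolute constant. Hence both $g$ and $s_z$ change by a bounded factor along each disc of a chain. If $w$ is joined to $z$ by $O(\log(2/\lambda))$ discs, where $\lambda=\lambda_z(y)$, then
\begin{equation}\label{eq:along}
        g(w)\le C\lambda^{-C}g(z),\qquad s_z(w)\ge c\lambda^C.
\end{equation}

Let $E$ be uniformly disconnected, and put $r=d(z)$. If $d(y)\ge\eta r/2$, then \eqref{eq:along} applies to $w=y$ by \eqref{eq:chain}. Otherwise, take a point $\xi\in E$ nearest to $y$ and the set $F$ associated with $\xi$ and $r$. Let $\Omega$ be the open $\eta r/2$-neighbourhood of $F$, so that $y\in\Omega$. Every $w\in\partial\Omega$ has $d(w)=\eta r/2$ and $|w-y|\le3r$, and thus satisfies \eqref{eq:along}. Since $s_z$ is superharmonic and $g$ tends to zero quasi-everywhere on $E$, the maximum principle in $\Omega\setminus E$ gives the result.

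For $E\subset\R$, we use a variant of a lemma of Benedicks \cite{Benedicks}. Put $r=d(z)+|y-z|$, so that $|\operatorname{Im}y|\le r$, and let
$$
        \Pi=\{w:|\operatorname{Re}(w-y)|<4r,\ |\operatorname{Im}w|<2r\}.
$$
Let $\pi_h$ and $\pi_v$ be the probabilities that Brownian motion from $y$ leaves $\Pi\setminus E$ through the horizontal and the vertical sides of $\Pi$. The harmonic function $\operatorname{Re}\bigl((w-\operatorname{Re}y)^2\bigr)$ is at most $0$ at $y$. It is at least $0$ on $E$, at least $12r^2$ on the vertical sides, and at least $-4r^2$ on the horizontal sides. Hence $\pi_v\le\pi_h/3$.

Both $g$ and $s_z$ are symmetric about $\R$. Moving from $z$ vertically away from $\R$ and then horizontally, we see that \eqref{eq:along} holds on the horizontal sides. Moreover, $g(x+it)$ increases with $|t|$, so its maximum on $\overline\Pi$ is attained there. Thus $g(y)\le C\lambda^{-C}g(z)\pi_h$ and $s_z(y)\ge c\lambda^C\pi_h$.
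\end{proof}

\begin{lemma}\label{lem:hitting}
If $z\in\C\setminus E$, $A\ge1$ and $F\subset E\cap B(z,Ad(z))$ is a Borel set, then
$$
        \PP(Z\text{ hits }W_z,\ Z_\tau\in F)\ge cA^{-N_0}\om(F).
$$
\end{lemma}

\begin{proof}
Let $G$ be the Green kernel of $D$, so that $g=G(\cdot,\infty)$. For a compact set $X\subset D$ with hitting time $T_X$, the balayage of a positive superharmonic function $u$ is
$$
        R_Xu(y)=\EE_y[u(Z_{T_X});\,T_X<\tau].
$$
We use two classical facts \cite{PortStone}: $R_Xu$ is the Green potential of a measure on $X$, and $R_XG(\cdot,x)(y)$ is symmetric in $x$ and $y$.

Take $u(y)=\PP_y(Z_\tau\in F)$, and exhaust $D\cap B(z,Ad(z))$ by compact sets $X_n$. Write $R_{X_n}u=G\nu_n$. Every path which ends in $F$ first meets some $X_n$, so
$$
        \int g\,d\nu_n=R_{X_n}u(\infty)\longrightarrow\om(F).
$$
Since $u\ge G\nu_n$, symmetry, Harnack's inequality and Lemma \ref{lem:harnack} give
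$$
        R_{W_z^*}u(\infty)\ge\int R_{W_z^*}g\,d\nu_n
        \ge cg(z)\int s_z\,d\nu_n\ge cA^{-N_0}\int g\,d\nu_n.
$$
The left side is the probability that $Z$ hits $W_z^*$ and ends in $F$. In the linear case, reflection in $\R$ shows that replacing $W_z^*$ by $W_z$ costs at most a factor $2$.
\end{proof}

Choose points $z_k$ in $\{0<d\le1\}$ such that the discs $W_k=W_{z_k}$ cover this set and the concentric discs $3W_k$ have bounded overlap. Write $d_k=d(z_k)$ and $\lambda_k=\lambda_{z_k}$. The next proof conditions on the exit point, as in the work of Burkholder, Gundy and Silverstein \cite{BGS}.

\begin{lemma}\label{lem:maximal}
Let $f\in H^p(D)$, and put $\alpha_k=\max_{W_k}|f|$ and $\beta_k=d_k\max_{W_k}|f'|$. For all large $N$, the functions
$$
        \mathcal N=\sup_k\alpha_k\lambda_k^N,
        \qquad
        \mathcal A=\Big(\sum_k\beta_k^2\lambda_k^{2N}\Big)^{1/2}
$$
belong to $L^p(\om)$. In addition,
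\begin{equation}\label{eq:growth}
        (\alpha_k+\beta_k)^p\,g(z_k)\le C\log(2/d_k).
\end{equation}
\end{lemma}

\begin{proof}
Consider the piece of the path between its first visit to $W_k$ and its next exit from $3W_k$. With conditional probability at least an absolute constant $c_0>0$, this piece contains a loop surrounding $2W_k$. In that event, the maximum principle gives $\alpha_k\le f^*$. Together with Cauchy's estimate, it also shows that $f(Z_t)$ moves at least $\beta_k/4$ from its value at the start of the piece. By Doob's inequality, the conditional probability of such a move with quadratic variation less than $c_0\beta_k^2/32$ is at most $c_0/2$.

Let $\mathcal G_k$ be the event that $Z$ hits $W_k$, the piece contains such a loop, and the quadratic variation along the piece is at least $c_0\beta_k^2/32$. Given the path up to its first visit to $W_k$, this event has probability at least $c_0/2$. By bounded overlap,
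\begin{equation}\label{eq:pathwise}
        (\alpha_k+\beta_k)\mathbf 1_{\mathcal G_k}\le9f^*,
        \qquad
        \sum_k\beta_k^2\mathbf 1_{\mathcal G_k}\le C\langle f\rangle_\tau.
\end{equation}
The values of $y\mapsto\PP_y(Z_\tau\in F)$ on $3W_k$ are comparable, by Harnack's inequality. The strong Markov property therefore gives $\PP(\mathcal G_k,\ Z_\tau\in F)\ge c\,\PP(Z\text{ hits }W_k,\ Z_\tau\in F)$. Since $F$ is arbitrary in Lemma \ref{lem:hitting}, we deduce that
\begin{equation}\label{eq:conditional}
        \PP(\mathcal G_k\mid Z_\tau=\xi)\ge c\lambda_k(\xi)^{N_0}
        \qquad\text{for $\om$-almost every }\xi.
\end{equation}
If $Np\ge N_0$, then $\mathcal N(\xi)^p\le C\,\EE[(f^*)^p\mid Z_\tau=\xi]$, and so $\mathcal N\in L^p(\om)$ by \eqref{eq:BDG}.

To estimate $\mathcal A$, it suffices to obtain a uniform bound for finite sums over $k$. For $m\ge0$, let $\Sigma_m(\xi)$ be the sum of the $\beta_k^2$ with $2^{-m-1}<\lambda_k(\xi)\le2^{-m}$. Where $\Sigma_m(Z_\tau)>0$, let $X\in[0,1]$ be the fraction of $\Sigma_m(Z_\tau)$ which comes from the indices for which $\mathcal G_k$ occurs. By \eqref{eq:conditional} and Jensen's inequality,
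$$
        \EE[X^{p/2}\mid Z_\tau]\ge\EE[X^{1+p}\mid Z_\tau]\ge c\,2^{-mN_0(1+p)}.
$$
As $X\Sigma_m(Z_\tau)\le C\langle f\rangle_\tau$, it follows from \eqref{eq:BDG} that $\int\Sigma_m^{p/2}\,d\om\le C2^{mN_0(1+p)}$. Since $\mathcal A^2\le\sum_m4^{-mN}\Sigma_m$, we get $\mathcal A\in L^p(\om)$ for large $N$.

Finally, $G(y,z)=\EE_z\log|Z_\tau-y|-\log|z-y|+g(z)$, and hence $G(\cdot,z_k)\le C\log(2/d_k)$ on $\partial W_k$. By the maximum principle,
$$
        g(z_k)\le C\log(2/d_k)\,\PP(Z\text{ hits }W_k)\le C\log(2/d_k)\,\PP(\mathcal G_k).
$$
Combined with \eqref{eq:pathwise}, this gives \eqref{eq:growth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Lemma \ref{lem:sufficient} shows that (iii) implies (ii). Also (ii) implies (i), since $z\,\calC\mu(z)\to\mu(\C)\ne0$ as $z\to\infty$. If $E$ is linear, then $c_\mu=0$ on $E$. In general,
$$
        S\mu(z)^2=\frac12\iint\frac{d\mu(a)\,d\mu(b)}{\max\{|z-a|,|z-b|\}^2},
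$$
which gives $M\mu+c_\mu\le CS\mu$. It remains to start from a nonconstant $f\in H^p(D)$ and find a nonzero measure on the regular points with $M\mu\in L^p(\om)$ in the linear case, and with $S\mu\in L^p(\om)$ in the uniformly disconnected case.

Put $\gamma_k=\alpha_k$ in the first case and $\gamma_k=\beta_k$ in the second. Take $N\ge1+(N_0+1)/p$ as in Lemma \ref{lem:maximal}, and define $h(x,r)=r^{3/2}L(x,r)$, where
$$
        L(x,r)=1+\sup_k\frac{\gamma_kd_k^N}{\rho_k^{N+1/2}},
        \qquad\rho_k=r+d_k+|x-z_k|.
$$
Lemma \ref{lem:harnack} with $y$ fixed gives $g(z_k)\ge cd_k^{N_0}$. By \eqref{eq:growth}, the numbers $\gamma_kd_k^N$ are therefore bounded. Thus $L$ is finite, and $h$ is a gauge.

For $y\in\C\setminus E$, the quantity $h(y,d(y))$ is at least $c\,d(y)|f(y)|$ in the first case and at least $c\,d(y)^2|f'(y)|$ in the second. If $d(y)\le1$, this is seen by choosing $k$ with $y\in W_k$. If $d(y)>1$, it holds because $|f|+d|f'|$ is bounded there. Now \eqref{eq:control} follows from \eqref{eq:gauge}, by the triangle inequality in the first case, and by integrating $f'$ along a chain from \eqref{eq:chain} in the second. Theorem \ref{thm:frostman} gives a nonzero measure $\mu$ on $E$ with $\mu(B(x,r))\le h(x,r)$.

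For $\xi\in E$, write $\delta_k=d_k+|\xi-z_k|$. Then
$$
        \frac{\mu(B(\xi,r))}r\le r^{1/2}
        +\sup_k\gamma_k\lambda_k(\xi)^N
        \Big(\frac r{r+\delta_k}\Big)^{1/2}\Big(\frac{\delta_k}{r+\delta_k}\Big)^N.
$$
The product of the last two factors is at most $1$, and its square has integral $1/(2N)$ against $dr/r$. Using $\mu(B(\xi,r))\le\mu(\C)$ for $r\ge1$, we obtain $M\mu\le C(1+\mathcal N)$ on $E$ in the first case, and $S\mu\le C(1+\mathcal A)$ on $E$ in the second. Lemma \ref{lem:maximal} gives the required integrability.

Lastly, let $a\in E$ be irregular. A porous set has area zero and $g$ is subharmonic, so $g(a)$ is at most the upper limit of $g(y)$ as $y\to a$ in $D$. Lemma \ref{lem:harnack} then gives $g(z_k)\ge cg(a)\lambda_k(a)^{N_0}$. By \eqref{eq:growth}, with $x=a$ in the definition of $\rho_k$,
$$
        \gamma_k\le C_a(\rho_k/d_k)^{N_0/p}d_k^{-1/2}.
$$
Hence $L(a,r)\le C_a/r$ and $\mu(B(a,r))\le C_ar^{1/2}$ for $r\le1$. The irregular points form a polar set, which has zero $\frac12$-dimensional Hausdorff measure. So $\mu$ gives them no mass, and the proof is complete.

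\section{Proof of the corollaries}

\subsection{Proof of Corollary \ref{cor:linear}}
If $E$ is not removable, take $\mu$ as in (iii). By \eqref{eq:kolmogorov} with $q=p$ and Fubini's theorem, $\int|\xi-a|^{-p}\,d\om(\xi)<\infty$ for $\mu$-almost every $a$, and hence for some regular $a$. Conversely, if $a$ is such a point, then $\delta_a$ satisfies (iii).

For the example, let $T_k(\cos\theta)=\cos k\theta$ be the Chebyshev polynomials. Put $k_n=6(n+1)$, $m_n=k_1\cdots k_n$ and $b_n=bk_n^{1/p-1}$, where $b\ge2$ is a large constant. Define
$$
        P_0(z)=z,\qquad P_n=b_nT_{k_n}\circ P_{n-1},
        \qquad E=\bigcap_nP_n^{-1}([-1,1]).
$$
By induction, the critical values of $P_n$ are real and have modulus at least $2$. The decreasing sets $P_n^{-1}([-1,1])$ therefore consist of $m_n$ disjoint real intervals. By Koebe's distortion theorem, $P_n$ maps each of them onto $[-1,1]$ with distortion bounded by an absolute constant.

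The components of $\{x\in\R:|b_nT_{k_n}(x)|\le1\}$ have length at most $\pi/(b_nk_n)=\pi k_n^{-1/p}/b$. If $b$ is large, every interval of generation $n$ thus has length at most $2m_n^{-1/p}$, and $\dim E\le p$. At least $n+1$ of these components lie in $[-1/2,1/2]$. Their lengths are at least $ck_n^{-1/p}$, and the gaps between them are at least $c/k_n$. Keeping only these at each step, we obtain a subset of $E$ in which each interval of generation $n-1$ has at least $n+1$ children, separated by gaps of at least $\eps_n=c^nm_{n-1}^{-1/p}/k_n$. The mass distribution principle, in the form of \cite[Example 4.6]{Falconer}, gives
$$
        \dim E\ge\liminf_{n\to\infty}\frac{\log n!}{-\log((n+1)\eps_n)}=p.
$$

In particular, $E$ is not polar. For each $n$, it is the preimage under $P_n$ of a compact set $E'\subset[-1,1]$, so its Green function is $m_n^{-1}g_{E'}\circ P_n$. Taking Laplacians shows that every interval $I$ of generation $n$ has $\om(I)=1/m_n$. Hence
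$$
        \int_I|\xi-a|^{-p}\,d\om(\xi)\ge2^{-p},\qquad a\in I.
$$
As $\om(I)\to0$, the integral over $E$ diverges for every $a\in E$. So $E$ is removable.

\subsection{Proof of Corollary \ref{cor:julia}}
The set $E$ is an expanding repeller on which $P$ is conjugate to the full shift on $m$ symbols. Write $\ell(Q)$ for the diameter of a cylinder $Q$. We use the following standard facts \cite{Brolin,PU}. Diameters decay geometrically along nested cylinders, each cylinder has diameter comparable to that of its parent, and $\dist(Q,E\setminus Q)\ge c\ell(Q)$. The cylinders of generation $n$ have $\om(Q)=m^{-n}$. Finally, for each $t$ there is a probability measure $\mu_t$ with $\mu_t(Q)\asymp e^{-n\mathcal P(t)}\ell(Q)^t$ for these cylinders.

In particular, $E$ is uniformly disconnected. Given a measure $\mu$ on $E$, let $\theta_n$ equal $\mu(Q)/\ell(Q)$ on each cylinder $Q$ of generation $n$. Then $(S\mu)^2\asymp\sum_n\theta_n^2$ on $E$. Put $\Delta=\mathcal P(p')+(p'-1)\log m$. H\"older's inequality gives
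$$
        \mu(E)\le\|\theta_n\|_{L^p(\om)}\Big(\sum_Q\ell(Q)^{p'}\om(Q)^{1-p'}\Big)^{1/p'}
        \le Ce^{n\Delta/p'}\|\theta_n\|_{L^p(\om)}.
$$
If $S\mu\in L^p(\om)$, then $\|\theta_n\|_{L^p(\om)}\to0$ by dominated convergence. When $\Delta\le0$, this forces $\mu=0$. When $\Delta>0$, the measure $\mu=\mu_{p'}$ has $\|\theta_n\|_{L^p(\om)}\asymp e^{-n\Delta/p'}$, and so $S\mu\in L^p(\om)$. All points of a polynomial Julia set are regular, so the corollary follows from Theorem \ref{thm:main}.

\subsection{The geometric assumption cannot be dropped}\label{sec:example}
Let $\mathcal K$ be the middle-third Cantor set. For a small $\eps_n>0$, put $F_n=n+i\eps_n(\mathcal K+\mathbb Z)$. These sets are uniformly perfect, with a constant independent of $\eps_n$. Hence Brownian motion from any point of the line $\operatorname{Re}w=n$ has probability at least $c$ of hitting $F_n$ at each dyadic scale between $\eps_n$ and $1$. Choose $\eps_n$ so small that it travels a distance $1$ without hitting $F_n$ with probability at most $e^{-n}$. Let
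$$
        F=\bigcup_{n\ge1}F_n,\qquad E=\{0\}\cup\{1/w:w\in F\}.
$$
Brownian motion from $0$ reaches the line $\operatorname{Re}w=n+1$ before $F$ with probability at most $e^{-n(n+1)/2}$. By \eqref{eq:BDG} and conformal invariance, $e^{1/z}\in H^p(D)$ for all $p<\infty$.

Suppose, on the other hand, that $\mu$ is a measure on $E$ with $\calC\mu\in H^1(D)$, and put $u(w)=\calC\mu(1/w)$. Then $u$ belongs to $H^1$ of small half-discs on both sides of each line $\operatorname{Re}w=n$. Its boundary values from the two sides agree almost everywhere, since $F_n$ has length zero. By Morera's theorem, $u$ is entire. Thus $\mu=c\delta_0$ and $u(w)=cw$. But $|w|$ has no harmonic majorant on the half-plane $\operatorname{Re}w<1$, so $\mu=0$. Hence $E$ satisfies (i) for every $p<\infty$, and (ii) for no $p\ge1$.

\end{document}
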